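\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Automorphism Groups as Groups of Components]{Automorphism Groups of Smooth Affine Varieties as Groups of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\GGG}{\mathcal G}
\newcommand{\HHH}{\mathcal H}
\newcommand{\LLL}{\mathcal L}
\newcommand{\NNN}{\mathcal N}
\newcommand{\OOO}{\mathcal O}
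\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\simto}{\xrightarrow{\sim}}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\KK}{K}

\begin{document}

\begin{abstract}
We study which groups occur as the group of connected components $\Aut(X)/\Aut(X)^\circ$ for an affine variety $X$ in characteristic zero. Let $K$ be an algebraically closed subfield of the base field of finite transcendence degree, for instance $K=\Qbar$. We prove that the full automorphism group of every smooth irreducible affine $K$-variety, regarded as an abstract group, occurs in this way. So does $G(K)$ for every linear algebraic $K$-group $G$.

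In particular, there are normal complex affine varieties whose group of components is the infinite simple group $\PGL_2(\Qbar)$, a rational vector space of infinite dimension, or the group of all polynomial automorphisms of $\Qbar^n$. The construction uses the description of $\KK_2$ of the dual numbers by absolute K\"ahler differentials.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\kk$ be an algebraically closed field of characteristic zero. Varieties are defined over $\kk$ unless we say otherwise, and they may be reducible. If $X$ is an affine variety, then the identity component $\Aut(X)^\circ$ of the ind-group $\Aut(X)$ is a normal subgroup of countable index. We call
$$
\pi_0\Aut(X):=\Aut(X)/\Aut(X)^\circ
$$
the {\it group of components}.

\name{Kraft} \cite{Kr15} asked which groups are automorphism groups of affine varieties. He realized all finite groups, and he showed that no semisimple group occurs. Much has been learned since about $\Aut(X)^\circ$; see \cite{FK18}, and \cite{Pe26} for the case where all additive group actions commute. Less is known about $\pi_0\Aut(X)$. It is trivial for $\A^n$ \cite{Sh81}, finite for toric varieties without torus factor \cite{Ki24}, and equal to $\GL_n(\ZZ)$ for an $n$-dimensional torus. For projective varieties the corresponding group is arithmetic in the almost homogeneous case \cite{Br18}, and it need not be finitely generated in general \cite{Le18}.

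Our main result says that whole automorphism groups, including the infinite dimensional ones, reappear as groups of components. Throughout the paper, $K\subset\kk$ is an algebraically closed subfield of finite transcendence degree over $\QQ$. Every variety is defined over such a field. For a $K$-variety $M$ we write $\Aut_K(M)$ for the abstract group of its $K$-automorphisms.

\begin{thm}\label{thm1}
Let $M$ be a smooth irreducible affine $K$-variety. Then there is a connected affine variety $X$ over $\kk$ such that
$$
\pi_0\Aut(X)\simeq\Aut_K(M).
$$
If $\OOO(M)^*=K^*$, then $X$ can be chosen normal and irreducible.
\end{thm}

For example, $\Aut_K(\A^n_K)$ is the group of components for a normal affine variety. The theorem also holds for the subgroup of $\Aut_K(M)$ preserving finitely many subvarieties, vector fields or volume forms (Theorem~\ref{thm.gen}). This gives the next result, which covers the semisimple groups excluded by \name{Kraft}'s theorem.

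\begin{thm}\label{thm2}
For every linear algebraic group $G$ over $K$ there is a normal irreducible affine variety $X$ over $\kk$ such that $\pi_0\Aut(X)\simeq G(K)$.
\end{thm}

If $\kk=\Qbar$, then $K=\kk$, and so $G(\kk)$ and $\Aut(M)$ are themselves groups of components. Over any base field we obtain the following.

\begin{cor}\label{cor1}\strut
\begin{enumerate}
\item There is a normal affine variety $X$ such that $\pi_0\Aut(X)$ is an infinite simple group. In particular, groups of components need not be residually finite.
\item There are normal affine varieties whose groups of components are the divisible groups $(\Qbar,+)$ and $\Qbar^*$.
\item Every finitely generated group of automorphisms of a smooth irreducible affine variety embeds into $\pi_0\Aut(X)$ for some connected affine variety $X$.
\end{enumerate}
\end{cor}

We know of no earlier affine examples as in (1) or (2). Our results do not characterize the groups of the form $\pi_0\Aut(X)$, and the varieties $X$ which we construct are singular; see Remark~\ref{final.rem}.

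The idea of the proof can be seen on the form $p\,dq$ on $\A^2$, regarded as a K\"ahler differential over $\QQ$. The translation $q\mapsto q+c$ changes it by $p\,dc$. Thus it is preserved when $c$ is an algebraic number, but not when $c$ is transcendental, and not when $c$ moves in a family. It is known that such absolute differentials appear in $\KK_1$ of singular curves, see \name{Krusemeyer} \cite{Kru73}. We use this to encode an absolute $1$-form in an invertible matrix (section~\ref{K.sec}), and the matrix in a finite collection of closed subsets of a smooth variety (section~\ref{form.sec}). Any such collection can be encoded in the singularities of an affine variety (section~\ref{subsets.sec}). Finally, we apply this to an absolute version of the tautological form on the cotangent bundle of $M$ (section~\ref{taut.sec}).

\section{Notation and preliminary results}\label{notation.sec}

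We refer to \cite{FK18} for ind-groups. All ind-groups in this paper are closed subgroups $\GGG\subset\Aut(V)$ for some affine variety $V$, and we set $\pi_0\GGG:=\GGG/\GGG^\circ$.

\begin{defn}
Let $T$ be a smooth irreducible affine curve. A {\it curve in $\GGG$\/} over $T$ is an automorphism $(s,x)\mapsto(s,g_s(x))$ of $T\times V$ such that $g_s\in\GGG$ for all $s\in T$.
\end{defn}

Curves in $\GGG$ are the same as morphisms $T\to\GGG$ \cite[Theorem~5.1.1]{FK18}. Two elements of $\GGG$ have the same image in $\pi_0\GGG$ if and only if they lie on a common curve; see \cite[Lemma~6.3]{Kr15} or \cite[Proposition~2.2.1 and Remark~2.2.3]{FK18}. Hence a homomorphism $\GGG\to\HHH$ which sends curves to curves maps $\GGG^\circ$ into $\HHH^\circ$.

\begin{lem}\label{split.lem}
Let $\rho\colon\GGG\to\HHH$ and $\sigma\colon\HHH\to\GGG$ be homomorphisms which send curves to curves. If $\rho\circ\sigma=\id$ and $\ker\rho\subset\GGG^\circ$, then $\pi_0\GGG\simeq\pi_0\HHH$.
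\end{lem}
\begin{proof}
The map $\pi_0\GGG\to\pi_0\HHH$ induced by $\rho$ is surjective. If $\rho(g)\in\HHH^\circ$, then $g\in\sigma(\rho(g))\ker\rho\subset\GGG^\circ$.
\end{proof}

The next lemma is the scaling argument by which \name{Shafarevich} proved that $\Aut(\A^n)$ is connected \cite[Lemma~4]{Sh81}; it is used in a similar way in \cite{Ki24}. Let $\OOO(V)=\bigoplus_{d\geq0}A_d$ be a grading, and let $\tau_s$, $s\in\kk^*$, be the corresponding action on $V$, so that $\tau_s^*f=s^df$ for $f\in A_d$. We write $\GGG^\gr\subset\GGG$ for the closed subgroup of elements which preserve the grading.

\begin{lem}\label{scaling.lem}
Assume that all $\tau_s$ normalize $\GGG$, and that every element of $\GGG$ preserves the ideals $A_{\geq d}$. Then $\pi_0\GGG\simeq\pi_0\GGG^\gr$.
\end{lem}
\begin{proof}
For $g\in\GGG$ and $f\in A_d$ write $g^*f=\sum_{e\geq d}f_e$ with $f_e\in A_e$. Then $g_s:=\tau_s^{-1}g\tau_s$ satisfies
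$$
g_s^*f=\sum_{e\geq d}s^{e-d}f_e.
$$
This is polynomial in $s$, and the same holds for $g^{-1}$. Since $\GGG$ is closed, we obtain a curve in $\GGG$ over $\A^1$ with $g_1=g$ and $g_0\in\GGG^\gr$. The map $g\mapsto g_0$ is a homomorphism, it sends curves to curves, and it is the identity on $\GGG^\gr$. Its kernel lies in $\GGG^\circ$, and so Lemma~\ref{split.lem} applies.
\end{proof}

\begin{lem}\label{coord.lem}
Let $V,V'$ be irreducible affine varieties, and let $t$ be the coordinate on $\A^1$. If an isomorphism $f\colon V\times\A^1\simto V'\times\A^1$ maps $V\times\{c\}$ onto $V'\times\{c\}$ for $c=0,1$, then $f^*t=t$.
\end{lem}
\begin{proof}
We have $f^*t=ut$ and $f^*t-1=u'(t-1)$ with $u,u'\in\OOO(V)[t]^*=\OOO(V)^*$. Comparing coefficients gives $u=u'=1$.
\end{proof}

\section{Stabilizers of closed subsets}\label{subsets.sec}

For closed subsets $Z_1,\ldots,Z_r$ of an affine variety $Z$ we denote by $\Aut(Z;Z_1,\ldots,Z_r)$ the closed subgroup of those $\phi\in\Aut(Z)$ which satisfy $\phi(Z_j)=Z_j$ for all $j$.

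\begin{prop}\label{subsets.prop}
Let $Z$ be a smooth irreducible affine variety, and let $\HHH:=\Aut(Z;Z_1,\ldots,Z_r)$.
\begin{enumerate}
\item There is a connected affine variety $X$ such that $\pi_0\Aut(X)\simeq\pi_0\HHH$.
\item If $\OOO(Z)^*=\kk^*$, then $X$ can be chosen normal and irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
We can assume that $\emptyset\neq Z_j\neq Z$ for all $j$.

(1) Let $C_j:=\Spec\kk[t^2,t^{2j+1}]$. We label its points by $t\in\kk$, using the normalization $\A^1\to C_j$. Let $X\subset Z\times C_1\times\cdots\times C_r$ be the union of
$$
X_0:=Z\times\{(1,\ldots,1)\}\quad\text{and}\quad
X_j:=Z_j\times\{1\}\times\cdots\times C_j\times\cdots\times\{1\}\simeq Z_j\times C_j
$$
for $j=1,\ldots,r$. This is a connected affine variety.

Functions $f_0\in\OOO(Z)$ and $f_j\in\OOO(Z_j\times C_j)$ with $f_j(z,1)=f_0(z)$ for $z\in Z_j$ glue to a regular function on $X$. Indeed, extend $f_j$ to $F_j\in\OOO(Z\times C_j)$ and take
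$$
f_0(z)+\sum_j\bigl(F_j(z,t_j)-F_j(z,1)\bigr).
$$
The same holds on $T\times X$ for any curve $T$. Hence compatible automorphisms of $X_0,\ldots,X_r$, or curves of such automorphisms, glue as well.

The irreducible components of $X$ are $X_0$ and the varieties $S\times C_j$, where $S$ runs through the irreducible components of $Z_j$. Only $X_0$ is smooth. Therefore every $f\in\Aut(X)$ restricts to an automorphism $\rho(f)$ of $X_0=Z$. The singular locus of $S\times C_j$ is $(S\times\{0\})\cup(\Sing S\times C_j)$, and $S\times\{0\}$ is its only irreducible component which does not meet $X_0$. The local ring of $S\times C_j$ at the generic point of $S\times\{0\}$ has colength $j$ in its normalization. It follows that $f$ maps $S\times C_j$ onto a component $S'\times C_j$ with the same index $j$, and that it maps $S\times\{c\}$ onto $S'\times\{c\}$ for $c=0,1$. Thus $\rho(f)\in\HHH$. Moreover, Lemma~\ref{coord.lem}, applied to the normalizations, shows that $f$ acts on $X_j$ in the form
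$$
(z,t)\mapsto(\psi_j(t)z,t),\quad\text{where }\psi_j(t)\in\Aut(Z_j)\text{ and }\psi_j(1)=\rho(f)|_{Z_j}.
$$

The homomorphism $\rho\colon\Aut(X)\to\HHH$ has the section $\phi\mapsto(\phi\times\id)|_X$, and both maps send curves to curves. Now let $\rho(f)=\id$. Multiplication $\A^1\times C_j\to C_j$, $(s,t)\mapsto st$, is a morphism, and
$$
\psi_j^s(t):=\psi_j(st)\,\psi_j(s)^{-1}\qquad(s\in\A^1)
$$
satisfies $\psi_j^s(1)=\id$. Hence the $\psi_j^s$ and the identity of $X_0$ glue to a curve in $\Aut(X)$. It passes through $\id$ for $s=0$ and through $f$ for $s=1$. The claim follows from Lemma~\ref{split.lem}.

\par\smallskip
(2) Choose a smooth irreducible projective curve $C$ with trivial automorphism group (see e.g. \cite{Po00}) and distinct points $c_1,\ldots,c_r\in C$. The set $\Delta:=\bigcup_jZ_j\times\{c_j\}$ has codimension at least $2$ in $Z\times C$. Let
$$
\beta\colon P\to Z\times C
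$$
be the normalization of the blow-up of the ideal sheaf $\mathcal I$ of $\Delta$. Since $\mathcal I$ is not principal at any point of $\Delta$, the complement of $\Delta$ is the largest open set over which $\beta$ is an isomorphism. The variety $P$ is projective over $Z$, and $\OOO(P)=\OOO(Z)$.

For a line bundle $L$ of large degree on $C$, the line bundle $\LLL:=\mathcal I\OOO_P\otimes\beta^*\pr_C^*L$ is ample. Put
$$
A:=\bigoplus_{d\geq0}H^0(P,\LLL^{md})\quad\text{and}\quad X:=\Spec A.
$$
Then $X$ is a normal irreducible affine variety. For sufficiently divisible $m$ the algebra $A$ is generated by $A_1$ over $A_0=\OOO(Z)$. We identify $Z$ with the zero set of $A_{\geq1}$, so that $X\setminus Z\to P$ is a principal $\kk^*$-bundle.

Let $e$ be the largest dimension of a tangent space of $P$. Then $\dim T_xX\leq e+1$ for $x\notin Z$. On the other hand,
$$
\dim T_zX=\dim Z+\dim H^0(C,L^m)\quad\text{for }z\in Z\setminus\textstyle\bigcup_jZ_j.
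$$
Choose $m$ so that this number exceeds $e+1$. By semicontinuity, $Z$ is then the set of points where the tangent space of $X$ has dimension $>e+1$. Hence every automorphism of $X$ preserves $A_{\geq1}$ and its powers $A_{\geq d}$. By Lemma~\ref{scaling.lem} it remains to compute $\pi_0\Aut(X)^\gr$.

An element $f\in\Aut(X)^\gr$ induces an automorphism $\phi=\rho(f)$ of $Z$ and an automorphism $\Phi$ of $P=\Proj A$ lying over $\phi$. For general $z\in Z$, the map $\beta$ identifies the fibers of $P$ over $z$ and over $\phi(z)$ with $C$. Since $\Aut(C)$ is trivial, we get $\beta\circ\Phi=(\phi\times\id)\circ\beta$. Thus $\phi\times\id$ preserves $\Delta$, which means that $\phi\in\HHH$. If $\phi=\id$, then $\Phi=\id$, and so $f$ acts on the $\kk^*$-bundle $X\setminus Z$ by an element of $\OOO(P)^*=\kk^*$. Hence $\ker\rho=\kk^*$ is connected.

Conversely, the action of $\HHH$ on the first factor of $Z\times C$ preserves $\mathcal I$ and lifts canonically to $\pr_C^*L$. It therefore lifts to $P$, to $\LLL$ and to $A$. This defines a section of $\rho\colon\Aut(X)^\gr\to\HHH$. It sends curves to curves, because the construction of $P$, $\LLL$ and $A$ commutes with taking the product with a smooth affine curve. Again we conclude with Lemma~\ref{split.lem}.
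\end{proof}

\section{Absolute differentials and invertible matrices}\label{K.sec}

For a commutative $\QQ$-algebra $R$ we write $\Omega_R:=\Omega^1_{R/\QQ}$ for the module of absolute K\"ahler differentials. We write $\KK_1$ additively. We need four classical facts about commutative rings.

\begin{enumerate}
\item[(K1)] If $R$ is regular and noetherian, then $\KK_i(R)\to\KK_i(R[a])$ is bijective for all $i\geq0$ \cite[\S6]{Qu73}.
\item[(K2)] If $I,J\subset\Lambda$ are ideals with $I\cap J=0$, then there is an exact sequence
\begin{multline*}
\qquad\KK_2(\Lambda/I)\oplus\KK_2(\Lambda/J)\to\KK_2(\Lambda/(I+J))\\
\xrightarrow{\ \partial\ }\KK_1(\Lambda)\to\KK_1(\Lambda/I)\oplus\KK_1(\Lambda/J),
\end{multline*}
which is natural in $(\Lambda,I,J)$ \cite[Theorem~6.4]{Mi71}.
\item[(K3)] If $\Lambda$ is a $\QQ$-algebra and $I$ is a nilpotent ideal such that $\Lambda\to\Lambda/I$ splits, then there is an isomorphism
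$$
\ker\bigl(\KK_2(\Lambda)\to\KK_2(\Lambda/I)\bigr)\simeq\ker(\Omega_\Lambda\to\Omega_{\Lambda/I})/dI,
$$
which is natural in $(\Lambda,I)$ \cite{MS78}; see also \cite{Go86}. The case of dual numbers is due to \name{van der Kallen} \cite{vdK71}.
\item[(K4)] If $\Lambda$ is noetherian of Krull dimension $d$ and $N\geq\max(3,d+2)$, then $\GL_N(\Lambda)\to\KK_1(\Lambda)$ is surjective, and its kernel is the group $\E_N(\Lambda)$ generated by the elementary matrices \cite{Ba64,Va69}.
\end{enumerate}

Let $D\subset\A^2$ be the curve $b(b-a^2)=0$, the union of a parabola and a tangent line. For a $\kk$-algebra $R$ set
$$
R_D:=R\otimes_\kk\OOO(D)=R[a,b]/(b(b-a^2)).
$$
The following computation is standard. We include it because we need the precise form of its naturality.

\begin{prop}\label{kappa.prop}
For every smooth $\kk$-algebra $R$ there is an injective homomorphism $\kappa\colon\Omega_R\to\KK_1(R_D)$ with the following properties.
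\begin{enumerate}
\item Evaluation at the origin, $\KK_1(R_D)\to\KK_1(R)$, vanishes on the image of $\kappa$.
\item Let $R'$ be another smooth $\kk$-algebra, let $\sigma\colon R[a,b]\to R'[a,b]$ be a homomorphism of $\kk[a,b]$-algebras, and let $\bar\sigma\colon R\to R'$ be its reduction modulo $(a,b)$. Then $\sigma_*\kappa(\omega)=\kappa(\bar\sigma\omega)$ for all $\omega\in\Omega_R$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply (K2) to the ideals $(b)$ and $(b-a^2)$ of $R_D$. Both quotients are isomorphic to $R[a]$. The quotient by their sum is the ring of dual numbers $R[\eps]$, where $\eps$ is the class of $a$. By (K1), the kernel of $\partial$ is the subgroup $\KK_2(R)\subset\KK_2(R[\eps])$. Hence $\partial$ is injective on the complementary subgroup $\ker(\KK_2(R[\eps])\to\KK_2(R))$.

Since $\eps\,d\eps=0$, we have $\Omega_{R[\eps]}=\Omega_R\oplus\eps\Omega_R\oplus R\,d\eps$, and $d(\eps f)=\eps\,df+f\,d\eps$. Therefore $\omega\mapsto\eps\omega$ induces an isomorphism
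$$
\Omega_R\simto\ker(\Omega_{R[\eps]}\to\Omega_R)/d(\eps R).
$$
Composing with (K3) and with $\partial$ we obtain the injective map $\kappa$.

Property (1) follows from (K2), because evaluation at the origin factors through $R_D/(b)$. For (2) note that $\sigma$ respects the two ideals. It induces a homomorphism $R[\eps]\to R'[\eps]$ which fixes $\eps$ and sends $h\in R$ to an element of the form $\bar\sigma h+\eps h'$. Thus
$$
\sigma(\eps f\,dh)=\eps\,\bar\sigma f\,d(\bar\sigma h+\eps h')=\eps\,\bar\sigma(f\,dh)\quad\text{for }f,h\in R,
$$
and the claim follows from the naturality in (K2) and (K3).
\end{proof}

\section{Automorphisms preserving an absolute form}\label{form.sec}

Let $Y$ be a smooth irreducible affine variety, and let $\theta\in\Omega_{\OOO(Y)}$. For a variety $T$ we also write $\theta$ for its image in $\Omega_{\OOO(T\times Y)}$.

\begin{defn}
The form $\theta$ is {\it rigid\/} if the following holds for every smooth irreducible affine curve $T$. Every automorphism $\psi$ of $T\times Y$ over $T$ which satisfies $\psi^*\theta=\theta$ in $\Omega_{\OOO(T\times Y)}$ has the form $\id_T\times\gamma$.
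\end{defn}

\begin{prop}\label{form.prop}
Let $\theta$ be rigid, let $Y_1,\ldots,Y_l\subset Y$ be closed subsets, and put
$$
\Gamma:=\{\gamma\in\Aut(Y;Y_1,\ldots,Y_l)\mid\gamma^*\theta=\theta\}.
$$
Let $N:=\dim Y+4$. Then there are closed subsets $Z_1,\ldots,Z_r$ of $Z:=Y\times\A^{N+3}$ such that $\pi_0\Aut(Z;Z_1,\ldots,Z_r)\simeq\Gamma$.
\end{prop}

For the proof we use (K4) to fix a matrix
$$
g\in\GL_N(\OOO(Y\times D))\quad\text{with}\quad[g]=\kappa(\theta)\in\KK_1(\OOO(Y\times D)).
$$
If $\phi$ is an automorphism of a product $V\times\A^2$ over $\A^2$, we denote by $\bar\phi\in\Aut(V)$ its restriction to the fiber over the origin. The next lemma is the heart of the construction.

\begin{lem}\label{key.lem}
Let $T$ be a point or a smooth irreducible affine curve, and let $\phi$ be an automorphism of $T\times Y\times\A^2$ over $T\times\A^2$. Then the following are equivalent.
\begin{enumerate}
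\item[(i)] There is an $h\in\GL_N(\OOO(T\times Y\times\A^2))$ such that $h\,g=\phi^*g$ on $T\times Y\times D$.
\item[(ii)] $\bar\phi^*\theta=\theta$ in $\Omega_{\OOO(T\times Y)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R:=\OOO(T\times Y)$ and $u:=(\phi^*g)\,g^{-1}\in\GL_N(R_D)$. By Proposition~\ref{kappa.prop}(2),
\[\tag{$*$}
[u]=\kappa(\bar\phi^*\theta-\theta)\in\KK_1(R_D).
\]
Assume that $u$ lifts to $h\in\GL_N(R[a,b])$. By (K1) the class $[h]\in\KK_1(R[a,b])$ is determined by its value at the origin. This value is zero, by $(*)$ and Proposition~\ref{kappa.prop}(1). Hence $[u]=0$, and (ii) follows since $\kappa$ is injective.

Conversely, (ii) implies that $[u]=0$. The ring $R_D$ has dimension at most $\dim Y+2=N-2$, and so $u\in\E_N(R_D)$ by (K4). A product of elementary matrices lifts along the surjection $R[a,b]\to R_D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{form.prop}]
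We write the points of $Z$ as $(w,t,v)$ with $w=(y,a,b)\in Y\times\A^2$, $t\in\A^1$ and $v\in\A^N$. Let $e_1,\ldots,e_N$ be the standard basis of $\kk^N$. We take the following closed subsets:
\begin{itemize}
\item the six hypersurfaces $\{a=c\}$, $\{b=c\}$, $\{t=c\}$, for $c=0,1$;
\item the subsets $Y_j\times\{0\}$, for $j=1,\ldots,l$;
\item the subset $S_0:=\{v=0\}$;
\item the subsets $S_i:=\{(w,t,v)\mid w\in Y\times D,\ v=t\,g(w)e_i\}$, for $i=1,\ldots,N$.
\end{itemize}
Let $\HHH\subset\Aut(Z)$ be the group preserving each of them.

\par\smallskip
(a) By Lemma~\ref{coord.lem}, an automorphism preserves the six hypersurfaces if and only if it fixes the functions $a,b,t$. We grade $\OOO(Z)$ by giving $\OOO(Y\times\A^2)$ degree $0$ and $t,v_1,\ldots,v_N$ degree $1$. The corresponding automorphisms $\tau_s$ preserve all $Y_j\times\{0\}$ and all $S_i$, and they normalize the group fixing $a,b,t$. Hence they normalize $\HHH$. Moreover, $\HHH$ preserves $\{t=0\}\cap S_0$, and therefore all powers of the ideal $(t,v_1,\ldots,v_N)$. So $\pi_0\HHH\simeq\pi_0\HHH^\gr$, by Lemma~\ref{scaling.lem}.

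A graded automorphism which fixes $a,b,t$ and preserves $S_0$ has the form
$$
(\phi,h)\colon(w,t,v)\mapsto(\phi(w),\,t,\,h(w)v),
$$
where $\phi$ is an automorphism of $Y\times\A^2$ over $\A^2$ and $h\in\GL_N(\OOO(Y\times\A^2))$. It belongs to $\HHH$ if and only if
\[\tag{$**$}
\bar\phi(Y_j)=Y_j\ \text{ for all }j,\qquad\text{and}\qquad h\,g=\phi^*g\ \text{ on }Y\times D.
\]
In the same way, a curve in $\HHH^\gr$ over $T$ is a pair $(\phi,h)$ on $T\times Y\times\A^2$ whose members satisfy $(**)$. Consider the homomorphism
$$
\rho\colon\HHH^\gr\to\Aut(Y),\quad(\phi,h)\mapsto\bar\phi.
$$
By Lemma~\ref{key.lem}, with $T$ a point, its image is $\Gamma$. It remains to show that $\ker\rho=(\HHH^\gr)^\circ$.

\par\smallskip
(b) Let $(\phi,h)$ be a curve in $\HHH^\gr$ over $T$. By Lemma~\ref{key.lem} we have $\bar\phi^*\theta=\theta$ in $\Omega_{\OOO(T\times Y)}$. Since $\theta$ is rigid, $\rho$ is constant along the curve. Hence $(\HHH^\gr)^\circ\subset\ker\rho$.

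\par\smallskip
(c) Let $\NNN\subset\HHH^\gr$ be the subgroup of elements of the form $(\id,h)$. For these, $(**)$ says that $h=1$ on $Y\times D$. The curve $D$ is stable under $(a,b)\mapsto(sa,s^2b)$ and contains the origin. Thus the matrices $h(y,sa,s^2b)$, $s\in\A^1$, define a curve in $\NNN$ from the identity to $(\id,h)$. It follows that $\NNN\subset(\HHH^\gr)^\circ$.

Now let $(\phi,h)\in\ker\rho$. Write $\phi(y,a,b)=(\eta(y,a,b),a,b)$, so that $\eta(y,0,0)=y$, and set
$$
\phi_s(y,a,b):=(\eta(y,sa,sb),a,b)\qquad(s\in\A^1).
$$
This is an automorphism of $\A^1\times Y\times\A^2$ over $\A^1\times\A^2$, namely the base change of $\phi$ under $(s,a,b)\mapsto(sa,sb)$. Over $a=b=0$ it is the identity of $\A^1\times Y$. By Lemma~\ref{key.lem}, with $T=\A^1$, it extends to a curve $(\phi_s,h_s)$ in $\HHH^\gr$. This curve joins $(\id,h_0)\in\NNN$ to $(\phi,h_1)$, and so $(\phi,h_1)\in(\HHH^\gr)^\circ$. Finally, $(\phi,h)\in(\phi,h_1)\NNN\subset(\HHH^\gr)^\circ$.
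\end{proof}

\section{The absolute tautological form}\label{taut.sec}

Let $M$ be a smooth irreducible affine $K$-variety of dimension $n$, and put $B:=\OOO(M)$. Let $s_1,\ldots,s_e$ be a transcendence basis of $K$ over $\QQ$. Since $B$ is smooth over $K$, the sequence
$$
0\to B\otimes_K\Omega_K\to\Omega_B\to\Omega^1_{B/K}\to0
$$
is exact. Thus $\Omega_B$ is projective of rank $n+e$, with dual $\Der_\QQ(B)$. This is where we use that $e$ is finite. Define
$$
S:=\Sym_B\Der_\QQ(B)\quad\text{and}\quad Y:=\Spec(\kk\otimes_KS).
$$
Then $Y$ is a vector bundle over $M_\kk$, hence a smooth irreducible affine variety. The inclusion $\Der_K(B)\subset\Der_\QQ(B)$ defines a surjection $Y\to T^*M_\kk$ onto the cotangent bundle.

Let $\theta\in\Omega_{\OOO(Y)}$ be the image of the identity under
$$
\End_B(\Omega_B)=\Der_\QQ(B)\otimes_B\Omega_B\to\Omega_S\to\Omega_{\OOO(Y)}.
$$
By functoriality, $\Aut_K(M)$ acts faithfully on $Y$. This action preserves $\theta$ and lifts the natural action on $T^*M_\kk$.

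To write $\theta$ explicitly, choose a transcendence basis $q_1,\ldots,q_n\in B$ of $\Frac B$ over $K$. Then the $dq_i$ and $ds_j$ form a basis of $\Omega_{\Frac B}$. If $p_i,u_j$ is the dual basis, then $\Frac B\otimes_BS$ is the polynomial ring in the $p_i$ and $u_j$ over $\Frac B$, and
$$
\theta=\sum_{i=1}^np_i\,dq_i+\sum_{j=1}^eu_j\,ds_j.
$$

It is classical that an automorphism of a cotangent bundle which preserves the tautological form comes from the base. The absolute form also detects the field of definition.

\begin{prop}\label{taut.prop}
Let $T$ be a point or a smooth irreducible affine curve, and let $\psi$ be an automorphism of $T\times Y$ over $T$ such that $\psi^*\theta=\theta$ in $\Omega_{\OOO(T\times Y)}$. Then $\psi=\id_T\times\gamma$ for some $\gamma\in\Aut_K(M)$. In particular, $\theta$ is rigid, and its stabilizer in $\Aut(Y)$ is $\Aut_K(M)$.
\end{prop}

\begin{proof}
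Put $O:=\OOO(T)$ and $R:=\OOO(T\times Y)=O\otimes_KS$. This is a graded domain with $R_0=O\otimes_KB$. Let $F_0\subset F$ be the fields of fractions of $R_0\subset R$. The $p_i,u_j$ are algebraically independent over $F_0$, and the $q_i,p_i,u_j$ form a transcendence basis of $F$ over $\Frac O$.

\par\smallskip
(a) We first show that $\psi^*R_0=R_0$. The image of $\theta$ in the projective module $\Omega^1_{R/O}$ is $\lambda=\sum_ip_i\,dq_i$. Let $\mathcal E$ be the set of all $\delta\in\Der_O(R)$ with $\iota_\delta d\lambda=\lambda$, where $\iota_\delta$ denotes contraction. Since
$$
\iota_\delta d\lambda=\sum_i\bigl(\delta(p_i)\,dq_i-\delta(q_i)\,dp_i\bigr),
$$
the condition says that $\delta(p_i)=p_i$ and $\delta(q_i)=0$ for all $i$. Hence every $\delta\in\mathcal E$ vanishes on $R_0$, which is algebraic over $O[q_1,\ldots,q_n]$. The Euler derivation of the grading belongs to $\mathcal E$ and has kernel $R_0$. Thus $R_0$ is the common kernel of the elements of $\mathcal E$. As $\psi^*\lambda=\lambda$, conjugation by $\psi^*$ permutes $\mathcal E$, and the claim follows.

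\par\smallskip
(b) Next we show that $\psi^*B=B$. Let $\delta$ be a $K$-derivation of the field $\Frac O$. We extend it to $F$ by letting it vanish on $S$; then $\delta(F_0)\subset F_0$. We have $\iota_\delta\theta=0$. Since $\psi^*s_j=s_j$, it follows that
$$
0=\iota_\delta(\psi^*\theta)=\sum_i\psi^*(p_i)\cdot\delta(\psi^*q_i).
$$
By (a), the elements $\delta(\psi^*q_i)$ lie in $F_0$, and the $\psi^*(p_i)$ are algebraically independent over $F_0=\psi^*F_0$. Hence $\delta(\psi^*q_i)=0$ for all $i$. As $\psi^*B$ is algebraic over $K[\psi^*q_1,\ldots,\psi^*q_n]$, we get $\delta(\psi^*B)=0$.

Now take $f\in B$ and write $\psi^*f=\sum_\alpha c_\alpha\otimes b_\alpha$, where $c_\alpha\in O$ and the $b_\alpha\in B$ are linearly independent over $K$. We have shown that each $c_\alpha$ is annihilated by all $K$-derivations of $\Frac O$. In characteristic zero this implies that $c_\alpha$ is algebraic over $K$, and so $c_\alpha\in K$. Thus $\psi^*B\subset B$, and the same holds for $\psi^{-1}$.

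\par\smallskip
(c) By (b), $\psi$ induces an element $\gamma\in\Aut_K(M)$. Composing with $\id_T\times\gamma^{-1}$ we can assume that $\psi^*$ is the identity on $B$. Then
$$
0=\psi^*\theta-\theta=\sum_i(\psi^*p_i-p_i)\,dq_i+\sum_j(\psi^*u_j-u_j)\,ds_j\quad\text{in }\Omega_F.
$$
The $q_i,s_j$ are algebraically independent over $\QQ$, and so their differentials are linearly independent over $F$. Hence $\psi^*$ fixes all $p_i$ and $u_j$, which gives $\psi=\id$.
\end{proof}

\section{Geometric structures and proofs of the main results}

Theorems~\ref{thm1} and~\ref{thm2} are special cases of one statement. As before, $M$ is a smooth irreducible affine $K$-variety of dimension $n$.

\begin{defn}
A {\it geometric structure\/} on $M$ is a finite collection $\Sigma$ of closed subsets of the $K$-variety $(T^*M)^m$, for some $m\geq1$. We denote by $\Aut_K(M,\Sigma)\subset\Aut_K(M)$ the subgroup whose diagonal action preserves each member of $\Sigma$.
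\end{defn}

A closed subset of $M^m$, such as the graph of a morphism $M^{m-1}\to M$, is encoded by its preimage in $(T^*M)^m$. A vector field $\delta$ is encoded by $\{\xi\in T^*M\mid\xi(\delta)=1\}$. A volume form $\omega$ is encoded by the set of $n$-tuples of covectors at a common point which satisfy $\xi_1\wedge\cdots\wedge\xi_n=\omega$. Finitely many structures can be combined by taking preimages in a common power of $T^*M$.

\begin{thm}\label{thm.gen}
For every geometric structure $\Sigma$ on $M$ there is a connected affine variety $X$ over $\kk$ such that
$$
\pi_0\Aut(X)\simeq\Aut_K(M,\Sigma).
$$
If $\OOO(M)^*=K^*$, then $X$ can be chosen normal and irreducible.
\end{thm}

\begin{proof}
(a) Assume first that $m=1$. Let $Y$ and $\theta$ be as in section~\ref{taut.sec}, and let $Y_1,\ldots,Y_l\subset Y$ be the preimages of the members of $\Sigma$ under the equivariant surjection $Y\to T^*M_\kk$. By Proposition~\ref{taut.prop}, $\theta$ is rigid and
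$$
\{\gamma\in\Aut(Y;Y_1,\ldots,Y_l)\mid\gamma^*\theta=\theta\}=\Aut_K(M,\Sigma).
$$
By Proposition~\ref{form.prop}, this group is isomorphic to $\pi_0\Aut(Z;Z_1,\ldots,Z_r)$ for suitable closed subsets of $Z=Y\times\A^{N+3}$. Now Proposition~\ref{subsets.prop}(1) provides $X$.

If $\OOO(M)^*=K^*$, then $\OOO(M_\kk)^*=\kk^*$, because a nonconstant unit over $\kk$ would specialize to a nonconstant unit over $K$. Since $Z$ is a vector bundle over $M_\kk$, we get $\OOO(Z)^*=\kk^*$, and Proposition~\ref{subsets.prop}(2) applies.

\par\smallskip
(b) For general $m$ we regard $\Sigma$ as a collection of subsets of $T^*(M^m)$. We add to it the preimage of the diagonal $M\subset M^m$ and the subbundles $\pr_i^*T^*M$ for $i=1,\ldots,m$, and call the result $\Sigma'$.

Let $\gamma\in\Aut_K(M^m,\Sigma')$ and $f\in\OOO(M)$. Then $d(\gamma^*\pr_i^*f)$ is a section of $\pr_i^*T^*M$, and so $\gamma^*\pr_i^*f$ depends only on the $i$th factor. Hence $\gamma=\gamma_1\times\cdots\times\gamma_m$ with $\gamma_i\in\Aut_K(M)$. The $\gamma_i$ coincide, because $\gamma$ preserves the diagonal. This shows that $\Aut_K(M^m,\Sigma')\simeq\Aut_K(M,\Sigma)$. If $M$ has only constant units, then so does $M^m$. Thus the claim follows from (a).
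\end{proof}

Theorem~\ref{thm1} is the case where $\Sigma$ is empty.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Embed $G$ as a closed subgroup into some $\GL_d$, and let $M:=\Mat_d$ be the affine space of matrices over $K$. Let $\Sigma$ encode the closure $\overline G\subset M$ and the vector fields $\delta_E\colon A\mapsto AE$, where $E$ runs through a basis of $\Mat_d(K)$.

An element $\gamma\in\Aut_K(M,\Sigma)$ preserves $\delta_E$ for all $E$. In particular it preserves the Euler field $\delta_1$, and so it is linear. Then $\gamma(AE)=\gamma(A)E$ for all $A$ and $E$, hence $\gamma$ is left multiplication by the invertible matrix $\gamma(1)$. Since $\gamma$ preserves $\overline G$, this matrix lies in $\overline G\cap\GL_d=G$. Conversely, left multiplication by an element of $G(K)$ preserves $\Sigma$. Thus $\Aut_K(M,\Sigma)\simeq G(K)$, and we apply Theorem~\ref{thm.gen}.
\end{proof}

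\begin{proof}[Proof of Corollary~\ref{cor1}]
For (1) and (2) we apply Theorem~\ref{thm2} with $K=\Qbar$ to $\PGL_2$, to the additive group and to the multiplicative group. For (3) we choose $K$ such that the variety and the finitely many generators are defined over $K$, and apply Theorem~\ref{thm1}.
\end{proof}

\begin{exa}\strut
\begin{enumerate}
\item Taking for $\Sigma$ the standard volume form on $\A^n_K$, we see that the group $\SAut_K(\A^n_K)$ of automorphisms with Jacobian determinant $1$ is the group of components for a normal affine variety.
\item Let $\kk=\mathbb C$ and $\pi_0\Aut(X)\simeq\PGL_2(\Qbar)$. Then $\Aut(X)$ has infinitely many components, but it acts trivially on $H^*(X,\ZZ)$. Indeed, the action factors through $\PGL_2(\Qbar)$, and the automorphism group of a finitely generated abelian group is residually finite.
\end{enumerate}
\end{exa}

\begin{rem}\label{final.rem}
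Not every countable group is a group of components. Indeed, any $X$ has a model over some field $K$ as above. The automorphisms of bounded degree, with inverse of bounded degree, form a variety defined over $K$, and its connected components do not change under the extension $K\subset\kk$. So $\pi_0\Aut(X)$ depends only on the model, and only countably many groups occur up to isomorphism.

We do not know whether every finitely presented group is among them, nor whether Theorems~\ref{thm1} and~\ref{thm2} hold with $X$ smooth.
\end{rem}

\end{document}
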